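\documentclass[12pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\st}{\operatorname{st}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\ma}{\mathfrak{m}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\kind}{\boldsymbol{k}_{\operatorname{ind}}}
\newcommand{\Si}{\Sigma_{\operatorname{i}}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\al}{\bar{\alpha}}

\begin{document}

\title{Limits of standard parts in o-minimal fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
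\maketitle

\begin{abstract}
Given an o-minimal field $R$ and a proper convex subring $V$, let $\kind$ be the residue field equipped with the standard parts of the $R$-definable sets. Ma\v{r}\'ikov\'a described the definable sets of $\kind$ under a hypothesis equivalent to o-minimality of $\kind$. We describe them for every pair $(R,V)$: each arises from a single standard part by sending finitely many coordinates to $+\infty$, one after the other. Every definable function is piecewise induced by a function definable in $R$. We determine exactly when the number of limits, or of quantifier alternations, can be bounded, and we give an example where it cannot.
\end{abstract}

\section{Introduction}

Fix an o-minimal expansion $R$ of a real closed field and a proper convex subring $V$ of $R$. We write $\ma$ for the maximal ideal of $V$, $\bk$ for its residue field, and $\st\colon V^n\to\bk^n$ for the coordinatewise residue map. The \emph{standard part} of $X\subseteq R^n$ is $\st X:=\st(X\cap V^n)$. Parameters are always allowed in definitions, and ``definable'' refers to $R$ when no structure is named. Let $\St$ be the class of standard parts of definable sets, and let $\kind$ be the ordered field $\bk$ with a predicate for each member of $\St$.

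Ma\v{r}\'ikov\'a \cite{M10} asked how the definable sets of $\kind$ are built from $\St$. She gave the answer for pairs $(R,V)$ satisfying the following condition.
\begin{enumerate}
\item[($\Si$)] For every increasing definable family $(X_r)_{|r|\le 1}$ of subsets of $[-1,1]^n$, the set $\st X_\epsilon$ is constant for all sufficiently large $\epsilon\in\ma$.
\end{enumerate}
Her main theorem says that under $\Si$ the definable sets of $\kind$ are the finite unions of differences of members of $\St$. In particular $\kind$ is then o-minimal.

Later work has clarified this case. Conversely, o-minimality of $\kind$ implies $\Si$ \cite{M11}, and under $\Si$ every closed $\kind$-definable set is in $\St$ \cite{DM}. Ealy and Ma\v{r}\'ikov\'a \cite{EM15} showed that under $\Si$ the pair $(R,V)$ induces no further structure on $\bk$. In \cite{EM23} they proved quantifier elimination for $(R,V)$, after adding constants, under a weaker condition called property~$*$, and they found a convex subring without this property. Earlier results on $(R,V)$ include those of van den Dries and Lewenberg \cite{DL} for $T$-convex $V$, and of Tressl \cite{T05b} for polynomially bounded $R$ with archimedean prime model. For arbitrary pairs, $\kind$ is weakly o-minimal by a theorem of Baisalov and Poizat \cite{BP}.

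In this paper we answer Ma\v{r}\'ikov\'a's question with no hypothesis on $(R,V)$.

\medskip\noindent{\bf Limits of standard parts.}
The conclusion of her theorem forces o-minimality, so one has to allow something beyond boolean operations. For $A\subseteq\bk^{n+1}$ put
$$\Lim A:=\{a\in\bk^n:\ (a,\tau)\in A\text{ for all sufficiently large }\tau\in\bk\},$$
and let $\Lim^m$ be the $m$-fold iterate of this operation.

\begin{theorem}\label{main}
For every pair $(R,V)$ and every $S\subseteq\bk^n$ the following are equivalent:
\begin{enumerate}
\item[(a)] $S$ is definable in $\kind$;
\item[(b)] $S=\st Y$ for some $Y\subseteq R^n$ definable in $(R,V)$;
\item[(c)] $S=\Lim^m\st X$ for some $m$ and some definable $X\subseteq R^{n+m}$.
\end{enumerate}
\end{theorem}

The equivalence of (a) and (b) settles Problem 3 in the arXiv version of \cite{M10} for all pairs. The main step towards (c) is a quantifier elimination for $(R,V)$ itself, Theorem \ref{QE}, which is also unconditional.

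\medskip\noindent{\bf Induced functions.}
The good cells of \cite{M10} are built from functions on $\bk^n$ that come from $R$. We show that, piecewise, there are never any others, even if parameters from outside $R$ are allowed. For $S\subseteq\bk^n$ let $S^h:=\st^{-1}(S)\subseteq V^n$ be its \emph{hull}, and write $a^h$ for $\{a\}^h$. A definable $f\colon R^n\to R$ \emph{induces $b\in\bk$ at $a\in\bk^n$} if $f$ is continuous on $a^h$ and $f(a^h)\subseteq b^h$. A function $g\colon D\to\bk$ is \emph{induced} if a single definable $f$ induces $g(a)$ at every $a\in D$.

A \emph{trace} is a set $Y\cap R^n$ with $Y$ definable in an elementary extension of $R$. Let $\bk^{\ast}$ be the expansion of $\kind$ by the standard parts of all traces.

\begin{theorem}\label{functions}
For every pair $(R,V)$ and every $\bk^\ast$-definable $g\colon D\to\bk$ with $D\subseteq\bk^n$, there is a finite partition of $D$ into $\bk^\ast$-definable sets on each of which $g$ is induced. If $g$ is definable in $\kind$, the pieces can be taken definable in $\kind$.
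\end{theorem}

When $\kind$ is o-minimal, this theorem and ordinary cell decomposition give back good cell decomposition. In general it yields a decomposition into graphs of induced maps, and generic $C^r$-smoothness (Corollaries \ref{cells} and \ref{smooth}).

\medskip\noindent{\bf The number of limits.}
Let $\cL_m$ be the class of sets $\Lim^m A$, where $A$ is a boolean combination of members of $\St$. So $\Si$ implies that every $\kind$-definable set is in $\cL_0$, while Theorem \ref{main} says that every such set is always in some $\cL_m$. Put $R_0:=R$, and let $R_{j+1}$ be generated over $R_j$ by an element lying above $V$ and below every upper bound of $V$ in $R_j$. \emph{Reflections} are introduced in Definition \ref{refl}. Their absence over $R_j$ amounts to property $*$ for the cut of $V$ in $R_j$.

\begin{theorem}\label{count}
The following are equivalent:
\begin{enumerate}
\item[(a)] for some $m$, every $\kind$-definable set is in $\cL_m$;
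\item[(b)] for some $e$, every $\kind$-definable set is defined by a prenex formula, with parameters, having at most $e$ blocks of quantifiers;
\item[(c)] for some $j$, there is no reflection over $R_j$.
\end{enumerate}
If (c) holds for $j$, then (a) holds with $m=j+1$. If the conditions fail, then $\cL_m\subsetneq\cL_{m+1}$ for all $m$. They do fail for some pair $(R,V)$ with $R\equiv\mathbb{R}_{\exp}$.
\end{theorem}

Thus Theorem \ref{main} cannot be improved by bounding $m$, nor replaced by any description of bounded quantifier complexity.

\medskip\noindent{\bf Remark.}
The use of Morley sequences in the cut of $V$, and property $*$, are due to Ealy and Ma\v{r}\'ikov\'a \cite{EM15,EM23}. Their quantifier elimination covers the case of Theorem \ref{QE} in which there is no reflection over $R$; our proofs do not depend on it. Lemma \ref{nbhd} is a version of the honest definitions of Chernikov and Simon \cite{CS}. Passing from agreement outside a small set to exact definability follows the plan of \cite[Section 4]{M10}. The example in Section 5 uses the invariance ring of a cut, as in Tressl \cite{T05a}, and iterates a phenomenon visible in an example of \cite[Section 2]{EM23}.

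\medskip\noindent{\bf Preliminaries.}
For basic o-minimality we refer to \cite{D}. We write $X^c$ for the complement of $X$, $\bd X$ for its topological boundary, and $X(a)$ for its fiber over $a$. The distance $d$ comes from the maximum norm, with $d(x,\emptyset)=+\infty$. For $x\in V^n$ and definable $X$ we have $\st x\in\st X$ iff $d(x,X)\in\ma$. The map $\pi_i$ deletes the $i$-th coordinate.

We work in a big elementary extension $\cR$ of $R$, and we use the same notation for a definable set and its extension to $\cR$. The letter $M$ denotes a small model with $R\preceq M\prec\cR$. We write $M\langle a\rangle$ for the definable closure of $M$ and $a$, and $M^{>V}$ for the set of elements of $M$ above $V$. Independence and rank refer to definable closure.

\section{Definable sets in $(R,V)$}

\subsection{Morley tuples}

We write $\Q t\,P(t)$ if $P(t)$ holds for all sufficiently large $t\in V$. For a tuple $t=(t_1,\dots,t_m)$, $\Q t$ abbreviates $\Q t_1\cdots\Q t_m$, and we then say that $P(t)$ holds \emph{for most $t$}. This quantifier commutes with finite conjunctions, and a property that holds for most $t$ holds for some $t\in V^m$.

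The set $V$ has no largest element and $M^{>V}$ has no smallest element. So the conditions $V<x<M^{>V}$ determine a complete type $p_M$ over $M$. It consists of the formulas $\phi$ with $\Q t\,\phi(t)$. Call $a=(a_1,\dots,a_n)$ \emph{Morley over $M$} if each $a_i$ realizes $p_{M\langle a_{i+1},\dots,a_n\rangle}$. Equivalently,
\begin{equation}\label{morley}
\cR\models\phi(a)\iff\Q t\,\phi(t)\qquad\text{for all formulas $\phi$ over $M$.}
\end{equation}
Such a tuple is increasing and independent over $M$, and its type over $M$ depends only on $n$. Its subtuples are Morley over $M$, and $(a_1,\dots,a_i)$ is Morley over $M\langle a_{i+1},\dots,a_n\rangle$.

Write $R_{j+1}=R_j\langle\alpha_{j+1}\rangle$, where $\alpha_{j+1}$ realizes $p_{R_j}$. Then $\al_m:=(\alpha_m,\dots,\alpha_1)$ is Morley over $R$, and $R_m$ has rank $m$ over $R$. Each $R_j$-definable function is bounded on some closed $R_j$-interval around $\alpha_{j+1}$. Hence $R$ is cofinal in every $R_m$.

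Let $\cT_m$ be the class of sets of the form
$$\{x\in R^n:\ (x,\al_m)\in X\}\ =\ \{x\in R^n:\ \Q t\ (x,t)\in X\},$$
with $X\subseteq R^{n+m}$ definable. These are the traces of the $R_m$-definable sets. Put $\cT:=\bigcup_m\cT_m$. Each $\cT_m$ is closed under boolean operations, and applying $\Q$ to one variable takes $\cT_m$ into $\cT_{m+1}$. By \eqref{morley}, $\Q$ commutes with negation on $\cT$.

\begin{theorem}\label{QE}
The sets definable in $(R,V)$ are exactly the members of $\cT$. If there is no reflection over $R_j$, then $\cT=\cT_{j+1}$.
\end{theorem}

The rest of this section proves this theorem.

\subsection{Reflections}

\begin{definition}\label{refl}
A \emph{reflection over $M$} is an $M$-definable function $u\colon M^r\to M$ such that for each $\mu\in M^{>V}$ we have $V<u(t)<\mu$ for most $t$.
\end{definition}

So a reflection uses large elements of $V$ to approach the cut of $V$ from above.

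Fix $M$, and let $P$ be the convex set of realizations of $p_M$ in $\cR$. Let $\cG$ be the set of $M$-definable unary functions that map some, equivalently every, element of $P$ into $P$. Each $g\in\cG$ permutes $P$ and is strictly monotone on it. It is increasing there, because $g(x)-x$ has constant sign on $P$. Restricted to $P$, the members of $\cG$ form a group under composition, and they are totally ordered pointwise.

For $a,b\in P$ write $a\ll b$ if $g(a)<b$ for all $g\in\cG$, or equivalently $a<g(b)$ for all $g\in\cG$. This says precisely that $(a,b)$ is Morley over $M$.

\begin{lemma}\label{chains}
If there is no reflection over $M$, then every chain $a_1\ll\dots\ll a_n$ is Morley over $M$.
\end{lemma}

\begin{proof}
All Morley tuples in this proof are over $M$. For small $A\subseteq\cR$ let $q|A$ be the type of those formulas over $M\cup A$ that hold for all sufficiently small $\mu\in M^{>V}$. An element $a\in P$ realizes $q|A$ iff it exceeds every element of $P\cap M\langle A\rangle$.

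\smallskip\noindent{\em Claim.} If $(a_1,\dots,a_n)$ is Morley, then $a_n$ realizes $q|a_{<n}$.

\smallskip\noindent
Otherwise $a_n\le u(a_{<n})<M^{>V}$ for some $M$-definable $u$. As $a_{<n}$ is Morley over $M\langle a_n\rangle$, for each $\mu\in M^{>V}$ we get $a_n\le u(t)<\mu$ for most $t$. So $u$ is a reflection. This proves the Claim.

Applying the Claim repeatedly, we see that in a Morley tuple the type of a final segment, over $M$ and the remaining entries, is finitely satisfiable in $M$.

We now use induction on $n$. The cases $n\le2$ are clear. Suppose $n\ge3$ and $a_1\ll\dots\ll a_n$ is not Morley. By induction $a_{>1}$ and $a_{<n}$ are Morley. Hence $a_1$ does not realize $p_{M\langle a_{>1}\rangle}$, and, by the Claim, $a_n$ does not realize $q|a_{<n}$. So there are $M$-definable $w,v$ with
$$V<w(a_{>1})\le a_1,\qquad a_n\le v(a_{<n})<M^{>V}.$$
Then $w(a_{>1})\ll a_2$ and $a_{n-1}\ll v(a_{<n})$. These statements depend only on the types of $a_{>1}$ and $a_{<n}$. Therefore every Morley tuple $x$ of length $n-1$ satisfies
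\begin{equation}\label{slowfast}
w(x),v(x)\in P,\qquad w(x)\ll x_1,\qquad x_{n-1}\ll v(x).
\end{equation}
Take a Morley tuple $(b,c^-,c,c^+,d)$, where $b$ and $d$ have length $n-2$. By \eqref{slowfast}, the definition of a Morley tuple, and the Claim,
$$c^-<w(c,d)<c<v(b,c)<c^+.$$
Put $e:=v(b,w(c,d))$.

Suppose $e\ge c$. The type of $b$ over the other entries is finitely satisfiable in $V$. So some $t\in V^{n-2}$ satisfies $c<v(t,c)<c^+$ and $v(t,w(c,d))\ge c$. The first condition gives $v(t,\cdot)\in\cG$, and then the second contradicts $w(c,d)\ll c$.

Suppose $e<c$. The type of $d$ over the other entries is finitely satisfiable in $M$. So some $\mu\in M^{n-2}$ satisfies $c^-<w(c,\mu)<c$ and $v(b,w(c,\mu))<c$. Then $g:=w(\cdot,\mu)$ is in $\cG$, so $(b,g(c))$ is Morley. By \eqref{slowfast} we have $g(c)\ll v(b,g(c))$, whence $c<v(b,g(c))$. This is again a contradiction.
\end{proof}

\begin{lemma}\label{bounded}
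Suppose there is no reflection over $M$. Let $\alpha\in P$ and let $h\colon M^{l+1}\to M$ be $M$-definable. Then the elements $h(z,\alpha)$ with $z\in M^l$ and $h(z,\alpha)>V$ have a lower bound in $M\langle\alpha\rangle^{>V}$.
\end{lemma}

\begin{proof}
Suppose not. Then for each $g\in\cG$ there is $z\in M^l$ with $V<h(z,\alpha)<g(\alpha)$. For this $z$ we have $h(z,\cdot)\in\cG$ and $h(z,\cdot)<g$ on $P$. Iterating these functions and using compactness, we find $z\in\cR^l$ and $a_0,\dots,a_{l+1}\in P$ such that
$$a_{i+1}=h(z,a_i)\quad\text{and}\quad a_{i+1}\ll a_i\qquad(0\le i\le l).$$
By Lemma \ref{chains} these $l+2$ elements are independent over $M$. But they lie in $M\langle z,a_0\rangle$, which has rank at most $l+1$ over $M$.
\end{proof}

\begin{corollary}\label{collapse}
If there is no reflection over $R_j$, then $\cT=\cT_{j+1}$.
\end{corollary}

\begin{proof}
Lemma \ref{bounded} shows that there is no reflection over $R_{j+1}$, and by induction none over any $R_i$ with $i\ge j$. Let $i\ge j+1$ and let $Y=\{x\in R^n:\phi(x,\alpha_{i+1})\}$, with $\phi$ over $R_i$. The boundary points of the set defined by $\phi(x,\cdot)$ are among the values at $x$ of finitely many $R_i$-definable functions. Apply Lemma \ref{bounded} with $M=R_{i-1}$ to these functions. We obtain $\mu\in R_i^{>V}$ that is smaller than all their values at points of $R^n$ that exceed $V$. For $x\in R^n$ no boundary point lies in $[\alpha_{i+1},\mu]$. Hence $Y=\{x\in R^n:\phi(x,\mu)\}\in\cT_i$.
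\end{proof}

\subsection{Projections}

\begin{lemma}\label{nbhd}
Suppose there are reflections over $R_0,\dots,R_{m-1}$. Then there are $N$ and a definable $B\subseteq R^{N+m}$ such that:
\begin{enumerate}
\item[(i)] $\al_m\in B(t)$ for most $t$;
\item[(ii)] if $X\subseteq R^m$ is definable and $\al_m\in X$, then $B(t)\subseteq X$ for most $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m=0$ take $N=0$ and $B=R^0$. Suppose $B$ works for $m$, and let $u(\cdot,\al_m)$ be a reflection over $R_m$, with $u$ definable. Put
$$B'(s,t',t):=\{(y_0,y):\ y\in B(t),\ s<y_0<u(t',y)\}.$$
For most $t'$ we have $u(t',\al_m)\in R_m^{>V}$, so (i) holds for $B'$.

Let $\al_{m+1}\in X$. The set $\{y_0:(y_0,\al_m)\in X\}$ contains an interval with left endpoint in $V$ and right endpoint in $R_m^{>V}$. So for most $(s,t')$ the tuple $\al_m$ lies in the definable set
$$\{y:\ (y_0,y)\in X\text{ whenever }s<y_0<u(t',y)\}.$$
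For each such $(s,t')$, this set contains $B(t)$ for most $t$. This is (ii) for $B'$.
\end{proof}

We use Lemma \ref{nbhd} in the following form. Given a formula $\psi(x,z)$ over $R$, let $E(t)$ be the definable set $\{x:\psi(x,z)\text{ for all }z\in B(t)\}$. Then:
\begin{enumerate}
\item[(E1)] for most $t$, every $x\in E(t)$, even with coordinates in $\cR$, satisfies $\psi(x,\al_m)$;
\item[(E2)] every tuple $x$ from $R$ that satisfies $\psi(x,\al_m)$ lies in $E(t)$ for most $t$.
\end{enumerate}

\begin{lemma}\label{block}
With $m$ and $N$ as in Lemma \ref{nbhd}, the projection of a set in $\cT_m$ along any number of coordinates is in $\cT_N$.
\end{lemma}

\begin{proof}
Let $E$ be associated with $\psi(x,y,z)$ as above, and let $x\in R^n$. By (E1) and (E2), some $y\in R^l$ satisfies $\psi(x,y,\al_m)$ iff $\Q t\,\exists y\ (x,y)\in E(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{QE}]
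Members of $\cT$ are definable in $(R,V)$, and $V=\{x\in R:|x|<\alpha_1\}$ is in $\cT_1$. In view of Corollary \ref{collapse}, it remains to show that if $Y\subseteq R^{n+1}$ is in $\cT$, then so is its projection to $R^n$.

If there are reflections over all $R_j$, this is Lemma \ref{block}. Otherwise let $j$ be least such that there is no reflection over $R_j$, and put $\beta:=\alpha_{j+1}$. Then $Y\in\cT_{j+1}$. By cell decomposition in $R_j$ we may assume that
$$Y=\{(x,y)\in R^{n+1}:\ (x,y)\in D,\ f(x,y)<\beta<g(x,y)\},$$
with $D,f,g$ definable in $R_j$. Here an infinite $f$ has been replaced by $0$, and an infinite $g$ by an element of $R^{>V}$. The projection of $Y$ is defined by
$$\Q s\ \exists y\in R\ \big((x,y)\in D,\ f(x,y)<s,\ g(x,y)>\beta\big).$$
Since $\cT$ is closed under $\Q$, we may absorb $s$ into $x$, and the inequality $f<s$ into $D$. So it is enough to treat
$$Y=\{(x,y)\in R^{n+1}:\ (x,y)\in D,\ g(x,y)>\beta\}.$$
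After partitioning $D$, and replacing $y$ by $-y$ where necessary, we may assume that $g(x,\cdot)$ is weakly increasing on $D(x)$ for every $x$.

Lemma \ref{nbhd} applies with $m=j$. Let $E$ be associated with a formula $\psi(x,y,z)$ such that $\psi(x,y,\al_j)$ defines $D$, and put $E(t,x):=\{y:(x,y)\in E(t)\}$. We claim that $x\in R^n$ is in the projection of $Y$ iff, for most $t$,
\begin{equation}\label{witness}
R_{j+1}\models\exists y\in E(t,x)\ \big(g(x,y)>\beta\big).
\end{equation}
The forward direction is (E2). Conversely, take $t$ satisfying both \eqref{witness} and (E1), and let $y\in R_{j+1}$ be a witness. The set $E(t,x)$ is a finite union of points and intervals with endpoints in $R\cup\{\pm\infty\}$. As $R$ is cofinal in $R_{j+1}$, every positive element of $R_{j+1}$ exceeds a positive element of $R$. Hence $E(t,x)$ contains some $y'\in R$ with $y'\ge y$. Both $y$ and $y'$ lie in $D(x)$, so $g(x,y')\ge g(x,y)>\beta$ and $(x,y')\in Y$. This proves the claim.

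Condition \eqref{witness} defines a set of pairs $(x,t)$ that belongs to $\cT_{j+1}$. So the projection of $Y$ is in $\cT$.
\end{proof}

\section{Definable sets in $\kind$}

\subsection{Thin sets}

Call $A\subseteq\bk^n$ \emph{thin} if $A\subseteq\st Z$ for some definable $Z\subseteq R^n$ with $\dim Z<n$. A thin subset of $\bk^0$ is empty. Finite unions of thin sets are thin, and if $A$ is thin then so is $A\times\bk$. Such a set $\st Z$ is closed with empty interior \cite[Section 2.1]{M10}, so thin sets are nowhere dense.

We shall use the following estimate. Let $h$ be a definable $C^2$-function on a box of radius $2\delta$, such that $|h|\le\lambda$ and each $\partial^2h/\partial x_l^2$ has constant sign. Then
\begin{equation}\label{convex}
|\partial h/\partial x_l|\le2\lambda/\delta\quad\text{on the concentric box of radius }\delta.
\end{equation}
Indeed, the derivative lies between the forward and backward difference quotients of step $\delta$.

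\begin{lemma}\label{fiber}
Let $A\subseteq\bk^{n+1}$ be thin. Then there are a thin $T\subseteq\bk^n$ and definable $f_1,\dots,f_r\colon R^n\to R$ such that, whenever $(a,b)\in A$ and $a\notin T$, some $f_i$ induces $b$ at $a$.
\end{lemma}

\begin{proof}
Let $A\subseteq\st W$ with $W$ definable and $\dim W\le n$. Choose definable $f_1,\dots,f_r$ and a closed definable $Z\subseteq R^n$ with $\dim Z<n$ such that, outside $Z$:
\begin{itemize}
\item $W(x)\subseteq\{f_1(x),\dots,f_r(x)\}$;
\item each $h_i:=f_i/\sqrt{1+f_i^2}$ is $C^2$, and its second partial derivatives have locally constant sign.
\end{itemize}
Put $T:=\st Z$. Let $(a,b)\in A$ with $a\notin T$. There are $x\in a^h$ and $i$ with $f_i(x)\in b^h$. For some $\delta\in V$ with $\delta>\ma$, the box of radius $2\delta$ around $x$ misses $Z$. By \eqref{convex}, the derivatives of $h_i$ are bounded by $2/\delta\in V$ on $a^h$. So $\st h_i$ is constant on $a^h$, with value $b/\sqrt{1+b^2}$. Hence $f_i$ induces $b$ at $a$.
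\end{proof}

\begin{corollary}\label{thin}
\begin{enumerate}
\item[(1)] If $A\subseteq\bk^{n+1}$ is thin, then $\Lim A$ is thin.
\item[(2)] If $A\subseteq\bk^n$ is thin and $n\ge1$, then there are finitely many pairs $(i,f)$, with $f\colon R^{n-1}\to R$ definable, such that for each $a\in A$ one of them has the property that $f$ induces $a_i$ at $\pi_ia$.
\item[(3)] If $S\subseteq\bk^n$ and some cartesian power $S^l$ with $l\ge1$ is thin, then $S$ is thin.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) With $T$ as in Lemma \ref{fiber}, the fiber $A(a)$ is finite for $a\notin T$. So $\Lim A\subseteq T$.

(2) Use induction on $n$. Lemma \ref{fiber} takes care of the points $a$ with $\pi_na\notin T$. For $n=1$ these are all the points. For $n>1$, apply the inductive assumption to $T$ and add a dummy variable.

(3) We first show, by induction on $m$, that for thin $A\subseteq\bk^{n+m}$ the fiber $A(a)\subseteq\bk^m$ is thin for all $a$ outside a thin subset of $\bk^n$. For $m=0$ the exceptional set is $A$ itself. Let $A\subseteq\bk^{n+m+1}$ be thin, and take $T\subseteq\bk^{n+m}$ and $f_1,\dots,f_r$ from Lemma \ref{fiber}. Given $a\in\bk^n$, fix $x\in a^h$. Then $A(a)$ is covered by $T(a)\times\bk$ and the standard parts of the graphs of the functions $f_i(x,\cdot)$. So $A(a)$ is thin whenever $T(a)$ is, and the inductive assumption applies to $T$.

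Now suppose $S\times S^{l-1}$ is thin, $l>1$, and $S$ is not thin. Then some $a\in S$ lies outside the exceptional set, so $S^{l-1}$ is thin. Induction on $l$ finishes the proof.
\end{proof}

\subsection{Limits of standard parts}

\begin{lemma}\label{generic}
Let $X\subseteq R^{n+m}$ be definable and $Y:=\{x\in R^n:\Q t\ (x,t)\in X\}$. Then $\st Y\subseteq\Lim^m\st X$, and $(\Lim^m\st X)\cap\st(Y^c)$ is thin. In particular $\st Y\cap\st(Y^c)$ is thin.
\end{lemma}

\begin{proof}
The inclusion holds because large elements of $\bk$ are residues of large elements of $V$. Since $\Q$ commutes with negation on $\cT$, we likewise have $\st(Y^c)\subseteq\Lim^m\st(X^c)$. A segment from a point of $X$ to a point of $X^c$ meets $\bd X$. Therefore
$$(\Lim^m\st X)\cap\st(Y^c)\ \subseteq\ \Lim^m\big(\st X\cap\st(X^c)\big)\ \subseteq\ \Lim^m\st(\bd X).$$
The last set is thin by Corollary \ref{thin}(1).
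\end{proof}

\begin{lemma}\label{classes}
\begin{enumerate}
\item[(1)] If $S\in\cL_m$, then $S^h\in\cT_{m+1}$.
\item[(2)] The class $\cL_m$ is closed under boolean operations and under adding dummy variables, and $\cL_m\subseteq\cL_{m+1}$.
\item[(3)] Each member of $\cL_m$ equals $\Lim^{m+1}\st X$ for some definable $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For definable $X$ we have $(\st X)^h=\{x\in V^n:d(x,X)<1/\alpha_1\}\in\cT_1$. Also $(\Lim A)^h=\{x:\Q t\ (x,t)\in A^h\}$. This gives (1). It also shows that $\Lim$ commutes with boolean operations on $\bigcup_m\cL_m$, because $\Q$ does so on $\cT$. Together with $A=\Lim(A\times\bk)$, this gives (2).

For (3) it suffices to treat $m=0$. As $\St$ is closed under finite unions and $\Lim$ commutes with them, it suffices to treat a set
$$A=(\st X_1\cap\dots\cap\st X_r)\setminus\st Y$$
with $X_1,\dots,X_r,Y$ definable. Put
$$X:=\{(x,t):\ t>0,\ d(x,X_i)\le1/t\text{ for all }i,\ d(x,Y)\ge1/t\}.$$
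Clearly $A\subseteq\Lim\st X$. If $\st x\in\Lim\st X$, then $d(x,X_i)\le2/t$ and $d(x,Y)\ge1/(2t)$ for all large $t\in V$. Hence $\st x\in A$.
\end{proof}

\begin{proposition}\label{reduce}
If $S\subseteq\bk^n$ and $S^h$ is definable in $(R,V)$, then $S\in\cL_m$ for some $m$. If $\cT=\cT_m$, then this $m$ works.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. By Theorem \ref{QE},
$$S^h=\{x:\Q t\ (x,t)\in X\}$$
for some $m$ and some definable $X\subseteq R^{n+m}$. Put $S':=\Lim^m\st X$. By Lemma \ref{generic}, $S\subseteq S'$ and $A:=S'\setminus S$ is thin. By Corollary \ref{thin}(2), $A$ is a finite union of sets
$$A_{i,f}:=\{a\in A:\ f\text{ induces }a_i\text{ at }\pi_ia\}.$$
The hull of $\pi_iA_{i,f}\subseteq\bk^{n-1}$ is definable in $(R,V)$, so the inductive assumption applies to this set. Moreover,
$$A_{i,f}=\pi_i^{-1}(\pi_iA_{i,f})\cap\st\{x\in R^n:\ x_i=f(\pi_ix)\}.$$
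Indeed, if $f$ induces $b$ at $\pi_ia$ and $a$ lies in the standard part on the right, then $a_i=b$. Both assertions now follow from $S=S'\setminus A$ and Lemma \ref{classes}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The operation $\Lim$ is first-order, so (c) implies (a). If $S$ is definable in $\kind$, then $S^h$ is definable in $(R,V)$, so (a) implies (b). If (b) holds, then $S^h=(Y\cap V^n)+\ma^n$ is definable in $(R,V)$. So (c) follows from Proposition \ref{reduce} and Lemma \ref{classes}(3).
\end{proof}

\section{Traces and induced functions}

By \cite{BP}, every set definable in the expansion of $R$ by all traces is itself a trace. Since $V$ is a trace, the hull of every $\bk^\ast$-definable set is a trace. The next result says that the external parameters contribute nothing to the boundary of such a set, beyond what lies in a lower-dimensional set defined over $R$.

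\begin{theorem}\label{boundary}
If $S\subseteq\bk^n$ is definable in $\bk^\ast$, then $\bd S$ is thin.
\end{theorem}

\begin{proof}
We may assume $n\ge1$. Write $S^h=X(c)\cap R^n$, where $X\subseteq R^{m+n}$ is definable and $c\in\cR^m$. Consider the definable set
$$W:=\bigcup_{z\in R^m}\big(\bd X(z)\big)^{m+1}\ \subseteq\ R^{(m+1)n}.$$
We have $\dim W\le m+(m+1)(n-1)<(m+1)n$.

Let $x^0,\dots,x^m\in(\bd S)^h$, and let $\delta\in V$ with $\delta>\ma$. The box of radius $\delta$ around $x^i$ contains a point of $S^h$ and a point of $R^n\setminus S^h$. In $\cR$ it therefore meets $\bd X(c)$. So $d((x^0,\dots,x^m),W)\le\delta$ holds in $\cR$, and hence in $R$. As $\delta$ was arbitrary, this distance is in $\ma$.

Thus $(\bd S)^{m+1}\subseteq\st W$, and $\bd S$ is thin by Corollary \ref{thin}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{functions}]
We show by induction on $n$ that there are finitely many definable functions such that, at each $a\in D$, one of them induces $g(a)$. The case $n=0$ is trivial, so let $n\ge1$.

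The graph of $g$ has empty interior, so it is contained in its boundary and is thin by Theorem \ref{boundary}. Lemma \ref{fiber} provides the required functions outside a thin set $T\subseteq\bk^n$. By Corollary \ref{thin}(2), $D\cap T$ is covered by finitely many sets
$$D_{i,f}:=\{a\in D:\ f\text{ induces }a_i\text{ at }\pi_ia\}.$$
Each $D_{i,f}$ is definable in $\bk^\ast$, and $\pi_i$ is injective on it. So on $D_{i,f}$ we have $g=g'\circ\pi_i$, where $g'$ is a $\bk^\ast$-definable function of $n-1$ variables. The inductive assumption gives finitely many functions $f'$ for $g'$, and the functions $f'\circ\pi_i$ work on $D_{i,f}$.

For each of the resulting functions, the set of $a\in D$ at which it induces $g(a)$ is definable in $\bk^\ast$. If $g$ is definable in $\kind$, then the hull of this set is definable in $(R,V)$, so the set is definable in $\kind$ by Theorem \ref{main}. Making these sets disjoint gives the partition.
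\end{proof}

\begin{corollary}\label{cells}
Every $\kind$-definable $S\subseteq\bk^n$ is a finite union of sets each of which, after a permutation of coordinates, is the graph of a map $U\to\bk^{n-l}$ with induced components, where $U\subseteq\bk^l$ is open and of the form $\Lim^m\st X$ with $X$ definable.
\end{corollary}

\begin{proof}
We use induction on $n$. The interior of $S$ has the required form, with $l=n$, by Theorem \ref{main}. The rest of $S$ is thin by Theorem \ref{boundary}. As in the proof of Proposition \ref{reduce}, it is then a finite union of graphs, in some coordinate, of induced functions on $\kind$-definable subsets of $\bk^{n-1}$. Apply the inductive assumption to these subsets, and note that compositions of induced maps are induced.
\end{proof}

Johnson \cite{J} constructed a weakly o-minimal field with a nowhere differentiable definable function. By \cite{AHHJP}, derivatives exist generically in any field with weakly o-minimal theory if they are allowed to lie in the Cauchy completion. In our setting they exist in $\bk$, to all finite orders. For $\kind$ under $\Si$, the case $r=1$ below is in \cite{M10}.

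\begin{corollary}\label{smooth}
Let $D\subseteq\bk^n$ be open, let $g\colon D\to\bk$ be definable in $\bk^\ast$, and let $r\in\mathbb{N}$. Then $g$ is $C^r$ outside a closed thin set.
\end{corollary}

\begin{proof}
Partition $D$ into sets $D_i$ on which $g$ is induced by $f_i$. Take a closed definable $Z$ with $\dim Z<n$, outside which each $f_i$ is $C^{r+2}$ and all its partial derivatives of order at most $r+2$ have locally constant sign. Let $T$ be a closed thin set containing $\st Z$ and all $\bd D_i$.

Let $a\in D_i\setminus T$ and $x\in a^h$. Some closed box around $x$ of radius $>\ma$ lies in $D_i^h\setminus Z$. On it $f_i$ is monotone in each variable. So $f_i$ is bounded there by its values at the vertices, which lie in $V$. Applying \eqref{convex} repeatedly, we get $\lambda\in V$ bounding all partial derivatives of order at most $r+1$ on a smaller box, still of radius $>\ma$.

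The derivatives of order at most $r$ thus induce Lipschitz functions near $a$. For those of order less than $r$, the first-order Taylor formula has a quadratic error term with constant in $V$, and it passes to $\bk$. Hence $g$ is $C^r$ near $a$.
\end{proof}

\section{The number of limits}

\subsection{A criterion for boundedness}

We need a result of Peterzil and Pillay \cite[Corollary 2.2]{PP}, based on work of Dolich \cite{Do}:

\smallskip\noindent\emph{In an o-minimal field, if a definable family of closed bounded sets has the finite intersection property, then some finite set meets every member of the family.}

\smallskip
\begin{proof}[Proof of the equivalences in Theorem \ref{count}]
If there is no reflection over $R_j$, then (a) holds with $m=j+1$, by Theorem \ref{QE} and Proposition \ref{reduce}. Each application of $\Lim$ costs two quantifiers, so (a) implies (b). Also, $\cL_{m+1}$ is obtained by applying $\Lim$ to $\cL_m$. So $\cL_m=\cL_{m+1}$ would imply (a), by Theorem \ref{main}.

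It remains to refute (b) when there are reflections over all $R_j$. Suppose (b) holds in this situation. Sets that are quantifier-free definable in $\kind$ have hulls in $\cT_1$, as in Lemma \ref{classes}(1). Taking hulls commutes with projections. So by (b) and Lemma \ref{block} there is $m$ such that $S^h\in\cT_m$ for all $\kind$-definable $S$.

Take $N$ and $B$ for $m$ as in Lemma \ref{nbhd}. Put $l:=N+1$, and take $N'$ and $B'$ for $l$ from the same lemma. Define
$$Z:=\{x\in R^{N'}:\ \al_l\in B'(x)\},\qquad Z_0:=\big(\bk^{N'}\setminus\st(Z^c)\big)^h\subseteq Z.$$
Then $Z\in\cT$, and $Z_0\in\cT_m$ by Theorem \ref{main} and the choice of $m$.

Most $x$ lie in $Z$. We claim that most $x$ lie in $Z_0$. Otherwise most $x$ lie in $Z\setminus Z_0$, so $\Lim^{N'}(\st Z\cap\st(Z^c))$ is nonempty. But this is a thin subset of $\bk^0$, by Lemma \ref{generic} and Corollary \ref{thin}(1). The claim follows.

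Write $Z_0=\{x\in R^{N'}:\psi(x,\al_m)\}$, and let $E$ be associated with $\psi$ and $B$ as in (E1) and (E2). Fix $\mu\in R^{>V}$, and let $K(x)$ be the intersection of $[0,\mu]^l$ with the closure of $B'(x)$. By (E1), for most $t$ every $x\in E(t)\cap R^{N'}$ satisfies $\al_l\in K(x)$. Hence for each $r$, the first-order statement
\begin{quote}
any $r$ of the sets $K(x)$ with $x\in E(t)$ have a common point
\end{quote}
holds in $R$ for most $t$. By \eqref{morley} it holds for $t=\al_N$. So in $R_N$ the family $\{K(x):x\in E(\al_N)\}$ has the finite intersection property. By (E2) and \eqref{morley}, $Z_0\subseteq E(\al_N)$. The theorem of Peterzil and Pillay now gives a finite set $F\subseteq R_N^l$ that meets $K(x)$ for every $x\in Z_0$.

Since $R_N$ has rank $N<l$ over $R$, the set $F$ is contained in a closed $R$-definable set $C$ with $\dim C<l$. The tuple $\al_l$ is independent over $R$, so it is not in $C$. As $R$ is cofinal in $R_l$, we have $d(\al_l,C)>\epsilon$ for some $\epsilon\in R^{>0}$. By Lemma \ref{nbhd}(ii), for most $x$ all points of $B'(x)$ are at distance more than $\epsilon$ from $C$. Choose such an $x$ in $Z_0$. Then $K(x)$ misses $C$, and so it misses $F$. This is a contradiction.
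\end{proof}

\subsection{An example}

Fix a countable non-archimedean $K\equiv\mathbb{R}_{\exp}$. It is o-minimal by \cite{W}. For a convex subring $U$ of any model of this theory, put
$$H(U):=\{h:\ e^{|h|}\in U\},\qquad U':=\{a:\ aH(U)\subseteq H(U)\}.$$
Then $U'$ is a convex subring, and it is definable from $U$ by a formula that does not depend on $U$. By the \emph{cut} of a proper convex subring we mean the cut just above it.

\begin{lemma}\label{many}
For each proper convex subring $W$ of $K$ there are uncountably many proper convex subrings $U\supsetneq W$ of $K$ with $U'=W$.
\end{lemma}

\begin{proof}
Choose a coinitial sequence $(\mu_n)$ in $K^{>W}$ with $\mu_{n+1}^3\le\mu_n$. For infinite $J\subseteq\mathbb{N}$ put
$$h_{J,n}:=\prod_{i\in J,\ i<n}\mu_i,\qquad H_J:=\{h\in K:\ |h|\le h_{J,n}\text{ for some }n\}.$$
Since $J$ is infinite, $H_J$ is a convex $W$-submodule of $K$ that properly contains $W$. Summing a geometric series of exponents gives
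\begin{equation}\label{tail}
|h|\le h_{J,n}\,\mu_n^{3/2}\qquad\text{for all }h\in H_J\text{ and all }n.
\end{equation}
If $a>W$, take $n$ with $\mu_n^2<a$. Then $ah_{J,n}\notin H_J$ by \eqref{tail}. Thus $\{a:aH_J\subseteq H_J\}=W$.

Let $J_1\ne J_2$, and suppose the least element $n$ of their symmetric difference lies in $J_1$. By \eqref{tail}, applied to $J_2$ and $n+1$, every element of $H_{J_2}$ is at most $h_{J_1,n}\mu_n^{1/2}<h_{J_1,n+1}$. So the groups $H_J$ are pairwise distinct.

Finally, $U_J:=\{x:|x|\le e^h\text{ for some }h\in H_J\}$ is a proper convex subring containing $H_J$, and $H(U_J)=H_J$. Hence the rings $U_J$ are as required.
\end{proof}

The next proposition completes the proof of Theorem \ref{count}.

\begin{proposition}
There is a pair $(R,V)$ with $R\equiv\mathbb{R}_{\exp}$ such that for every $m$, some convex subring of $\bk$ is definable in $\kind$ but is not in $\cL_m$.
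\end{proposition}

\begin{proof}
We choose proper convex subrings $W_0\subsetneq W_1\subsetneq\cdots$ of $K$, with realizations $\gamma_i$ of their cuts. Let $W_0$ be the convex hull of $\mathbb{Q}$. The model $K\langle\gamma_0,\dots,\gamma_i\rangle$ is countable. So by Lemma \ref{many} we can choose $W_{i+1}\supsetneq W_i$ such that $W_{i+1}'=W_i$ and the cut of $W_{i+1}$ is not realized in this model.

That cut then determines a complete non-algebraic type over $K\langle\gamma_0,\dots,\gamma_i\rangle$. By induction, all tuples of realizations of the cuts of $W_0,\dots,W_i$ have the same type over $K$, and they are independent over $K$. Consequently:
\begin{enumerate}
\item[($\dagger$)] an elementary extension of $K$ of rank $N$ realizes at most $N$ of these cuts.
\end{enumerate}

Let $(R,V)$ be a non-principal ultraproduct of the pairs $(K,W_i)$. Put $V_0:=V$ and $V_{l+1}:=V_l'$. In the $i$-th factor, the formula for $V_l$ defines $W_{i-l}$ when $l\le i$. So the $V_l$ are convex subrings of $V$, definable in $(R,V)$. Each $\st V_l$ is a convex subring of $\bk$ with hull $V_l$, and it is definable in $\kind$ by Theorem \ref{main}.

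Fix $m$, put $N:=m+1$, and suppose that $\st V_1,\dots,\st V_{N+1}$ are all in $\cL_m$. By Lemma \ref{classes}(1) there are formulas $\phi_l$ in the language of $R$, and a tuple $b$ from $R$, such that
$$V_l=\{x:\ \Q t_1\cdots\Q t_N\ \phi_l(x,t,b)\}\qquad(1\le l\le N+1).$$
The existence of such a $b$ is a first-order property of the pair. So it holds in $(K,W_i)$ for some $i>N$.

Let $K_N$ be obtained from $(K,W_i)$ in the way $R_N$ is obtained from $(R,V)$. Then each of $W_{i-1},\dots,W_{i-N-1}$ is the intersection of $K$ with a $K_N$-definable set. Some boundary point of that set must realize the cut of the ring. Otherwise there would be an interval around the cut, with endpoints in $K$, that is contained in the set or disjoint from it. So $K_N$ realizes $N+1$ of the cuts, although it has rank $N$ over $K$. This contradicts ($\dagger$).
\end{proof}

\section{Open problems}

\begin{trivlist}
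\item[1.] Theorem \ref{count} decides whether the number of limits is bounded, but it does not give the least bound. If $j$ is least such that there is no reflection over $R_j$, is $\cT_j\ne\cT_{j+1}$? What is the least $m$ for which $\cL_m$ contains all $\kind$-definable sets?
\item[2.] Is $\bk$ always a subfield of an o-minimal field $F$ such that every $\kind$-definable subset of $\bk^n$ is the intersection of $\bk^n$ with an $F$-definable set?
\end{trivlist}

\end{document}
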